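\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\section*{Junction equations for spherically symmetric space-times\\ from the dominant energy condition}
\subsection*{Abstract}
\end{center}
The distributional derivation of the junction equations assumes a smooth shell and a chart in which the metric is continuous. We remove both assumptions for spherically symmetric space-times, away from the centre. For arbitrary matter obeying the dominant energy condition, we bound the metric in $C^{1/2}$ and in $H^1$ using only the initial normalization and expansions, the range of the area radius and the four-volume. Both exponents are optimal. Every sequence of smooth space-times with such bounds therefore has a subsequence converging to a continuous distributional solution of Einstein's equations. The limit may contain infinitely many shells. They are timelike or null, and the junction equations, with their sign functions, hold almost everywhere on each of them. Conversely, every smooth timelike shell that obeys the energy condition strictly, and joins two space-times that obey it, arises in this way.

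\section{Introduction}

Khakshournia and Mansouri [1] used the distributional method of [2] to obtain the junction equations for two Schwarzschild--de Sitter or two FRW space-times. Their equations include the sign functions that fix the global structure of the glued manifold, and agree with those of the Darmois--Israel method [3,4]. Junction equations are also known for null shells [5], for shells of arbitrary causal character [6], and for colliding shells [7]. In these treatments the singular hypersurfaces are given in advance, and the agreement of the metrics across them is postulated.

A thin shell, however, stands for a layer of matter of small thickness, and one wants to know whether such layers must approach a geometry of the postulated kind. Geroch and Traschen [8] showed that the curvature converges if the first derivatives of the metric converge strongly in $L^2$ (see also [9]). This leaves open which families of metrics converge. Thin limits have been found for particular sources, such as dust [10], static collisionless matter [11] and, without symmetry, null dust and high-frequency gravitational waves [12]. Smith [13] has recently constructed dust shells that form at shell crossings.

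The available a priori estimates likewise use more than the dominant energy condition. Rendall [14] adds non-negative pressures and a constant mean curvature foliation. Le Floch and LeFloch [15] prove compactness and finite-energy stability for fluids with torus symmetry in areal time. The extension principles of Dafermos and Rendall, Kommemi, and Kehle and Unger [16--18] have the same geometric hypotheses as we use below, but each relies on the equations of a specific matter model.

Here we show that in spherical symmetry the dominant energy condition is enough. It forces the metric to be continuous with square-integrable derivatives, uniformly in the thickness, number and composition of the layers. Admissible coordinates and junction equations then follow for every limit, with no assumption on its singular set. To our knowledge neither the estimate nor this limit theorem has been obtained before.

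Section 2 gives the field equations in a form suited to distributions. Section 3 proves the estimate. In section 4 we pass to the limit and derive the junction equations, and section 5 proves the converse. The appendix shows that the exponents are optimal and that the weak and strong energy conditions do not suffice.

\noindent{\it Conventions and definitions}: The signature is $(-+++)$ and $G=c=1$. The subscripts $u,v$ on a scalar denote partial derivatives, and $x_+=\max(x,0)$. A dot is a derivative with respect to the proper time $\tau$ of a shell, and $[X]=X^+-X^-$ is the jump across it. $H^1$ is the space of functions in $L^2$ with first derivatives in $L^2$. BV is the space of integrable functions whose first derivatives are finite measures. Densities are identified with measures by means of $du\,dv$.

\section{Distributional method}

Consider a spherically symmetric metric in future-directed double null coordinates,
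\[
ds^2=-e^{\psi}du\,dv+r^2d\Omega^2,\qquad F=r^2,\qquad \chi=\psi+\ln r. \tag{1}
\]
The variables $F$ and $\chi$ are the usual ones of two-dimensional dilaton gravity. We write Einstein's equations as $G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi T_{\mu\nu}$ with a fixed $\Lambda\le0$. Any larger vacuum energy, which may differ from region to region, is counted as matter. With $p=T^\theta_{\ \theta}$, put
\[
A=8\pi FT_{uu},\quad B=8\pi FT_{vv},\quad C=8\pi FT_{uv},\quad P=4\pi Fe^{\psi}p. \tag{2}
\]
The standard double null equations (see e.g. [17]) become
\begin{gather*}
F_{uu}-\chi_uF_u=-A,\qquad F_{vv}-\chi_vF_v=-B, \tag{3}\\
F_{uv}=C-E, \tag{4}\\
2F\chi_{uv}=\tilde E-C-2P, \tag{5}
\end{gather*}
where $E=e^{\chi}(1-\Lambda F)/2r$ and $\tilde E=e^{\chi}(1+\Lambda F)/2r$. The Misner--Sharp mass $m$ is defined by
\[
f\equiv1-\frac{2m}{r}=g^{\mu\nu}r_{,\mu}r_{,\nu}=-\frac{e^{-\chi}F_uF_v}{r}. \tag{6}
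\]

Equations (3)--(5) remain valid as distributions when $F>0$ and $\chi$ are merely continuous and in $H^1$, products such as $F\chi_{uv}$ being defined by the Leibniz rule. Indeed, mollifications of $F$ and $\chi$ converge uniformly and in $H^1$ on compact sets. Under such convergence both the curvature [8,9] and the terms of (3)--(5) converge as distributions.

Our only assumption on the matter is that, for a fixed $\kappa\ge1$,
\[
A,B,C\ge0,\qquad |P|\le\kappa\left(C+\sqrt{AB}\right). \tag{7}
\]
This is equivalent to the linear inequalities
\[
A,B,C\ge0,\qquad \pm2P\le\kappa\left(2C+\lambda A+\lambda^{-1}B\right)\quad\text{for all }\lambda>0, \tag{8}
\]
which define a convex cone and make sense for measures.

For $\kappa=1$, (7) is exactly the dominant energy condition, that $T(X,Y)\ge0$ for all future causal $X,Y$. To see this, note that the angular part of such a vector has squared length at most $e^\psi X^uX^v$. If $A,B,C\ge0$, it follows that
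\[
T(X,Y)\ge\sqrt{X^uX^vY^uY^v}\left(2\sqrt{T_{uu}T_{vv}}+2T_{uv}-e^\psi|p|\right),
\]
so (7) is sufficient. Conversely, radial null vectors give $A,B,C\ge0$. Null vectors with $X^u=Y^u=\lambda^{1/2}$, $X^v=Y^v=\lambda^{-1/2}$ and equal or opposite angular parts give the rest of (8). Larger values of $\kappa$ allow the tangential pressure to exceed the density by a fixed factor.

\section{Continuity of the metric for arbitrary matter}

Consider a smooth metric obeying (7) on a rectangle $D=[0,a]\times[0,b]$ with $a,b\le1$. A change $u\to\tilde u(u)$ subtracts $\ln(d\tilde u/du)$ from $\chi$, and similarly for $v$. We may therefore normalize the coordinates so that $\chi$ equals a constant $\chi_0$ on the past edges $u=0$ and $v=0$. Let $M\ge1$ be such that
\begin{gather*}
\chi=\chi_0,\qquad |\chi_0|,\ |F_u|,\ |F_v|\le M\qquad\text{on the past edges}, \tag{9}\\
M^{-1}\le F\le M\ \text{ in }D,\qquad \iint_De^\chi\,du\,dv\le M. \tag{10}
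\end{gather*}
Condition (9) bounds the initial null expansions. Condition (10) bounds the radius and the four-volume, which is $2\pi\iint re^\chi$. No pointwise bound is imposed on the matter, even initially.

Below, $L$ denotes positive constants that depend only on $M,\kappa,\Lambda$. We fix one such constant $L_0$ with $|\tilde E|\le E\le L_0e^\chi$.

The quantity to be estimated is
\[
S(u,v)=\int_0^u\!\!\int_0^v|\chi_{uv}|\,dv'du'.
\]
By (9) we have $|\chi-\chi_0|\le S$, and $|\chi_u(u,v')|\le S_u(u,v)$ whenever $v'\le v$. From (5) and (7),
\[
|\chi_{uv}|\le L\left(e^\chi+C+\sqrt{AB}\right). \tag{11}
\]
Integrating (4) over $D$ gives $\iint C\le L_0M+2M$. Hence
\[
S(u,v)\le L+L\int_0^u\!\!\int_0^v\sqrt{AB}\,dv'du'. \tag{12}
\]

The difficulty lies in the last term. Equation (3) says that
\[
\partial_u\left(e^{-\chi}F_u\right)=-e^{-\chi}A\le0, \tag{13}
\]
and a direct use of this bounds $\int A\,du$ only by an exponential of $S$. We obtain a linear bound by dividing $A$ by the weight
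\[
w(u,v)=M+L_0\int_0^ve^{\chi(u,v')}dv'+(F_u)_+ .
\]
This is a Lipschitz function, and it has four properties.

(i) We have $|F_u|\le w$. Indeed, (4) gives $F_{uv}\ge-L_0e^\chi$, and $F_u\ge-M$ at $v=0$.

(ii) By the same inequality for $F_{uv}$, the weight is non-decreasing in $v$. Thus $w(u,v)\le W(u)\equiv w(u,b)$.

(iii) We have $\int_0^aW\,du\le L$. By (13), the set where $F_u(\cdot,b)>0$ is an interval, so $\int(F_u)_+du\le M$. The other terms are bounded by (10).

(iv) We have $w_u\le S_uw$ almost everywhere. The derivative of the integral term is $L_0\int_0^v\chi_ue^\chi dv'$, which is at most $S_u$ times that term. Where $F_u>0$, equation (3) gives $F_{uu}\le\chi_uF_u\le S_uF_u$.

Property (iv) implies $|w_u|=2(w_u)_+-w_u\le2S_uw-w_u$. Using (3) and (i), we then find
\[
\frac Aw=\chi_u\frac{F_u}{w}-\partial_u\!\left(\frac{F_u}{w}\right)-\frac{F_u}{w}\,\frac{w_u}{w}
\ \le\ 3S_u-\partial_u\!\left(\frac{F_u}{w}+\ln w\right).
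\]
Now $w\ge M$ everywhere, and $w(0,v)\le2M+L_0e^M$. Integrating in $u$ and using (ii) and $A\ge0$, we obtain
\[
\int_0^u\frac{A(u',v)}{W(u')}\,du'\le L+3S(u,v). \tag{14}
\]
Interchanging $u$ and $v$ gives a weight $Z(v)$ with $\int_0^bZ\,dv\le L$ and
\[
\int_0^v\frac{B(u,v')}{Z(v')}\,dv'\le L+3S(u,v). \tag{15}
\]

We insert $2\sqrt{AB}\le ZA/W+WB/Z$ in (12). In the first term we integrate over $u'$ first and use (14). In the second we integrate over $v'$ first and use (15). For a constant $L_1$ of the same kind as $L$, this gives
\[
S(u,v)\le L_1+L_1\int_0^uW(u')S(u',v)\,du'+L_1\int_0^vZ(v')S(u,v')\,dv'. \tag{16}
\]
This is a linear inequality of Gronwall--Wendroff type. Let
\[
\Phi=\exp\Big(4L_1\int_0^uW+4L_1\int_0^vZ\Big),\qquad N=\max_D S/\Phi .
\]
Each of the last two terms of (16) is at most $N\Phi/4$, so $N\le L_1+N/2$. Since $\Phi\le L$ by (iii), we conclude that $S\le L$.

The remaining bounds now follow in turn. First, $|\chi|\le L$. Then (13) gives $F_u\le Me^{\chi-\chi_0}\le L$, so that $|F_u|\le W\le L$. Likewise $|F_v|\le Z\le L$. From (14), (15) and the integrals of (4) along light rays, the fluxes satisfy
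\[
\int_0^a(A+C)\,du\le L\ \text{ for every }v,\qquad\int_0^b(B+C)\,dv\le L\ \text{ for every }u. \tag{17}
\]
Next, (11), (17) and the Cauchy--Schwarz inequality give
\[
\sup_v|\chi_u(u,v)|\le\int_0^b|\chi_{uv}|\,dv\le L+L\Big(\int_0^bA\,dv\Big)^{1/2}.
\]
The square of the right-hand side has integral in $u$ at most $L$, by (17). The same argument applies to $\chi_v$. Finally, (3) and (4) bound the second derivatives of $F$ in $L^1$. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it Every smooth metric satisfying (7), (9) and (10) obeys (17) and}
\begin{gather*}
|\chi|+|F_u|+|F_v|+|m|\le L, \tag{18}\\
\int_0^a\sup_v|\chi_u|^2du+\int_0^b\sup_u|\chi_v|^2dv\le L, \tag{19}\\
\iint_D\big(|\chi_{uv}|+|F_{uu}|+|F_{uv}|+|F_{vv}|\big)\,du\,dv\le L, \tag{20}
\end{gather*}
{\it where $L$ depends only on $M,\kappa,\Lambda$. In particular, the components in the coordinates $u,v$ of the metric and its inverse are bounded in $H^1$ and in the H\"older space $C^{1/2}$.}

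\medskip
The H\"older bound follows from (19) by the Cauchy--Schwarz inequality along light rays.

Hypothesis (10) can often be read off from the initial edges. Suppose that (7) and (9) hold and that $2/M\le F\le M/2$ on $u=0$. As long as (10) holds on $[0,a]\times[0,b]$, the theorem gives $|F(u,v)-F(0,v)|\le La$ and $\iint e^\chi\le e^La$. By continuity in $a$, (10) therefore holds on a strip whose width depends only on $M,\kappa,\Lambda$. Alternatively, suppose that $F_u\le-\delta<0$ on $u=0$, as is usual in gravitational collapse. Then (13) gives $e^\chi\le-e^{\chi_0}F_u/\delta$, which bounds both $F$ and the volume from above (compare [17]). In that case only the lower bound on the radius has to be assumed.

Theorem 1 also has a consequence for singularities. Let the metric be smooth and obey (7) on $D$ minus its future corner, with $\ln r$ bounded and finite volume. Applying the theorem to $[0,a']\times[0,b]$ and letting $a'\to a$, we see that {\it the metric extends continuously to the corner and the mass stays bounded}. This is a version of the extension principle of [16--18] that holds for all matter. Its conclusion is continuity rather than smoothness, as it must be, since the density of dust diverges at a shell crossing [13].

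\section{Junction equations in the limit space-times}

Consider any sequence of smooth metrics $(F_n,\chi_n)$ on $D$ that satisfy (7), (9) and (10) with the same constants. The matter model may change with $n$.

By Theorem 1 and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a pair $(F,\chi)$. By (18) and (20) the gradients $dF_n$ are bounded in $L^\infty$ and in BV, so they converge strongly in $L^2$. By (19), $d\chi_n$ converges weakly in $L^2$. By (7) and (17), the sources $A_n,B_n,C_n,P_n$ are bounded in $L^1$, so along a further subsequence they converge weakly to finite measures in the interior of $D$.

The only products of first derivatives in (3)--(5) are $\chi_uF_u$ and $\chi_vF_v$. Each has one weakly and one strongly convergent factor, so each converges as a distribution. The term $F\chi_{uv}$ is a uniformly convergent function times a weakly convergent measure. Thus (3)--(5) pass to the limit, and so do the linear inequalities (8). Moreover, (17) bounds the mass of each source in a square of side $s$ by $Ls$.

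\medskip\noindent{\bf Theorem 2.} {\it Every such sequence has a subsequence converging uniformly to a metric of class $C^{1/2}\cap H^1$, with $dF$ bounded and in BV, and with $\chi_{uv}$ a finite measure. The Einstein tensors converge, as measures, to the distributional Einstein tensor of the limit. The limiting source obeys (8) and gives no mass to any single sphere.}

\medskip
Normalized null coordinates are therefore always admissible, in the sense that the limit metric is continuous in them. The appendix shows that $d\chi_n$ need not converge strongly, so Theorem 2 is not a case of the convergence theorem of [8].

To find the shells we use three known facts about functions of two variables.

(a) If $V$ is in BV, its derivative is the sum of an absolutely continuous part, a jump part and a Cantor part. Up to a set of zero length, the jump set $J$ is covered by countably many $C^1$ arcs, and $V$ has distinct one-sided limits on it. The jump part is $[V]\otimes\nu\,d\ell$, where $\nu$ is the Euclidean unit normal and $d\ell$ the Euclidean length on $J$. The other two parts vanish on sets of finite length [19, Ch.~3].

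(b) The matrix density of the singular part of the derivative of $V$ has rank one, almost everywhere with respect to that singular part (Alberti [20]).

(c) If $X$ is integrable and $\partial_vX$ is a finite measure, then $X(u,\cdot)$ is in BV for almost every $u$, and $\partial_vX$ is the integral over $u$ of the derivatives of these slices [19, Sec.~3.11].

Take $V=(F_u,F_v)$. The terms $\chi_uF_u$, $\chi_vF_v$ and $E$ are integrable functions. Hence the singular parts of (3) and (4), marked by a superscript $s$, read
\[
\begin{pmatrix}F_{uu}&F_{uv}\\F_{uv}&F_{vv}\end{pmatrix}^{\!s}=\begin{pmatrix}-A^s&C^s\\C^s&-B^s\end{pmatrix}. \tag{21}
\]
By (8), $P$ is absolutely continuous with respect to $A+B+C$. It follows from (a) that all the stress-energy carried by any rectifiable curve lies on $J$. The symmetry of (21) gives $[V]=\beta\nu$ with $\beta\ne0$, so that on $J$
\[
(A,B,C)=-\beta\,(\nu_u^2,\ \nu_v^2,\ -\nu_u\nu_v)\,d\ell .
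\]
Here $\nu_u,\nu_v$ are the components of $\nu$. Positivity of $A$ and $B$ forces $\beta<0$, and positivity of $C$ then forces $\nu_u\nu_v\le0$. The tangent to $J$ is thus timelike or null almost everywhere.

{\it Timelike shells.} The timelike part of $J$ is covered by countably many timelike $C^1$ arcs. Since $\psi$ is continuous, each arc has a proper time, a unit tangent $U$ and a unit normal $n$:
\[
U=\dot u\,\partial_u+\dot v\,\partial_v,\qquad n=-\dot u\,\partial_u+\dot v\,\partial_v,\qquad e^\psi\dot u\dot v=1 .
\]
We call $+$ the side into which $n$ points. For $X$ in BV, the parts of $\partial_vX$ and $\partial_uX$ carried by the arc are $[X]\dot u\,d\tau$ and $-[X]\dot v\,d\tau$. On the arc, (21) therefore gives
\[
A=[F_u]\dot v\,d\tau,\qquad B=-[F_v]\dot u\,d\tau,\qquad C=[F_u]\dot u\,d\tau=-[F_v]\dot v\,d\tau. \tag{22}
\]
Define $\sigma$ and $\Pi$ by $C=4\pi F\sigma\,d\tau$ and $P=8\pi F\Pi\,d\tau$. Then
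\[
(A,B,C,P)=4\pi F\left(\sigma\frac{\dot v}{\dot u},\ \sigma\frac{\dot u}{\dot v},\ \sigma,\ 2\Pi\right)d\tau. \tag{23}
\]
The invariant delta function of the arc is $\delta_\Sigma\,du\,dv=2e^{-\psi}d\tau$. By (2), equation (23) thus states that the source carried by the arc is
\[
\left(\sigma\,U\otimes U+\Pi\,r^2d\Omega^2\right)\delta_\Sigma .
\]
So $\sigma$ is the surface density and $\Pi$ the surface pressure. On $J$ we have $\sigma>0$, and (8) gives $|\Pi|\le\kappa\sigma$.

From (22) we get $[U(F)]=0$ and $[n(F)]=-8\pi F\sigma$, that is,
\[
[\dot r]=0,\qquad [n(r)]=-4\pi r\sigma. \tag{24}
\]
Following [1], define the sign functions $\epsilon_\pm=\operatorname{sgn}n(r)^\pm$. By (6), $(n(r)^\pm)^2=f_\pm+\dot r^2$, so (24) is the first junction equation, (27) below. The difference of the two squares is $-2[m]/r$. Dividing it by (24) and solving, we find
\[
n(r)^\pm=\frac{[m]}{4\pi r^2\sigma}\mp2\pi r\sigma. \tag{25}
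\]

For the second junction equation we apply (c) to $\chi_u$, and to $\chi_v$ with the variables interchanged. It shows that $\chi_u$ has one-sided limits along almost every ray $u=\text{const}$ crossing the arc, and $\chi_v$ along almost every ray $v=\text{const}$. It also shows that the part of $\chi_{uv}$ carried by the arc equals both $[\chi_u]\dot u\,d\tau$ and $-[\chi_v]\dot v\,d\tau$. By (5) and (23) this part is $-2\pi(\sigma+4\Pi)\,d\tau$. Hence
\[
[n(\chi)]=4\pi(\sigma+4\Pi),\qquad [n(\psi)]=[n(\chi)]-\frac{[n(r)]}{r}=8\pi(\sigma+2\Pi). \tag{26}
\]
On a $C^2$ arc, the Christoffel symbols $\Gamma^u_{uu}=\psi_u$ and $\Gamma^v_{vv}=\psi_v$ give
\[
K^\tau_\tau=g(n,\nabla_UU)=\frac12\frac{d}{d\tau}\ln\frac{\dot v}{\dot u}+\frac12\,n(\psi).
\]
The first term is the same on both sides, so $[K^\tau_\tau]=\frac12[n(\psi)]$. This formula also defines the jump on arcs that are only $C^1$.

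{\it Null shells.} Consider the part of $J$ where $\nu_v=0$, and call $+$ the side of larger $u$. There $[F_v]=0$, $B=C=0$ and $A=\alpha\,d\ell$ with $\alpha=-[F_u]>0$. Letting $\lambda\to0$ in (8) gives $P=0$, and (6) gives the jump of the mass. The case $\nu_u=0$ is symmetric.

{\it The remaining singular matter.} By (b) and (21), the densities of the singular part satisfy $AB=C^2$. Where $C>0$, define $U$ by $\dot v/\dot u=A/C$. The densities are then proportional to those in (23), with $|\Pi|\le\kappa\sigma$ by (8). Where $C=0$, one of $A$ and $B$ vanishes, and so does $P$.

Collecting these results, we have the junction equations in their final form.

\medskip\noindent{\bf Theorem 3.} {\it In every limit given by Theorem 2, the shells form a set $J$ covered, up to zero length, by countably many $C^1$ arcs. Almost every point of $J$ is timelike or null. At almost every timelike point, $\sigma>0$, $|\Pi|\le\kappa\sigma$, and}
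\begin{gather*}
\epsilon_-\sqrt{f_-+\dot r^2}-\epsilon_+\sqrt{f_++\dot r^2}=4\pi r\sigma, \tag{27}\\
[K^\tau_\tau]=4\pi(\sigma+2\Pi), \tag{28}\\
\epsilon_\pm=\operatorname{sgn}\left([m]\mp8\pi^2r^3\sigma^2\right). \tag{29}
\end{gather*}
{\it In particular $\epsilon_+\le\epsilon_-$. At almost every null point the shell has no pressure and, if it is tangent to $u=\text{const}$,}
\[
[F_v]=0,\qquad [m]=-\tfrac12\,\alpha\,e^{-\chi}F_v ; \tag{30}
\]
{\it the other null direction is symmetric. The whole singular part of the source, including any Cantor part, consists of radial null dust and of timelike matter without radial pressure.}

\medskip
For $f_\pm=1-2M_\pm/r-\Lambda_\pm r^2/3$, equation (27) is Eq.~(36) of [1]. For $f_\pm=1-8\pi\rho_\pm r^2/3$ it is their Eq.~(59), and (28) is their Eq.~(58), with tension $-\Pi$. Equation (30) is the null junction equation of [5]. For given smooth shells, the sign rule (29) and the restrictions due to energy conditions are also known [4,21,22]. Theorem 3 adds that all of this holds in every limit, for any number of shells and with no smoothness assumed on either side. For example, the wormhole matching $(\epsilon_-,\epsilon_+)=(-1,+1)$ cannot occur on a set of positive length.

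Collisions need no further postulate. Suppose that finitely many shells meet at a point with timelike tangents, and that $F$ is $C^1$ up to the boundary in each sector between them. By (24), each shell changes $dr$ by $-4\pi r\sigma\,g(n,\cdot)$. We can pass from the leftmost sector to the rightmost through either the incoming or the outgoing shells. The metric is continuous at the point, so all the normals refer to the same metric. Equating the two sums and using the linear relation between $n$ and $U$ gives
\[
\sum_{\rm in}\sigma U=\sum_{\rm out}\sigma U .
\]
This is the conservation law of [7], where the continuity of the metric at the collision is an assumption.

\section{Junction of two given space-times as a limit}

Consider two smooth spherically symmetric space-times obeying (7), joined along a smooth timelike shell on which their induced metrics agree. Suppose that $|\Pi|<\kappa\sigma$. We construct thick shells by smoothing the corner, in the spirit of the Riemannian constructions of Perelman and Miao [23].

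Label each radial light ray by the proper time at which it meets the shell. The shell is then $x\equiv v-u=0$, and $\psi=0$ on it from both sides. We work on a closed square with the shell as its diagonal. Extend the pairs $Y^\pm=(F^\pm,\chi^\pm)$ smoothly across the diagonal. They agree on it, so $Y^+-Y^-=x\,\Xi$ with $\Xi$ smooth.

Let $\delta_\varepsilon\ge0$ be smooth, even, supported in $[-\varepsilon,\varepsilon]$, non-decreasing for $x\le0$, and of integral one. Define $\phi$ by $\phi''=\delta_\varepsilon$ and $\phi=0$ for $x\le-\varepsilon$. Evenness gives $\phi(x)-x=\phi(-x)$. The smooth pair $Y_\varepsilon=Y^-+\phi(x)\Xi$ therefore satisfies
\[
Y_\varepsilon=Y^\pm+\phi(-|x|)\,\Xi\qquad\text{for }\pm x\ge0 .
\]
The monotonicity of $\delta_\varepsilon$ gives
\[
0\le\phi'(-|x|)\le\varepsilon\,\delta_\varepsilon(x),\qquad0\le\phi(-|x|)\le\varepsilon^2\delta_\varepsilon(x).
\]
So on each side the correction and its first derivatives are $O(\varepsilon\delta_\varepsilon)$, and in particular bounded. Its second derivatives are $\delta_\varepsilon\,\Xi\,dx\otimes dx+O(\varepsilon\delta_\varepsilon)$.

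On the shell, (22) and (26) give $\Xi=\big(-4\pi F\sigma,\ 2\pi(\sigma+4\Pi)\big)$. Substituting in (3)--(5), we obtain for $\pm x\ge0$
\[
(A,B,C,P)_\varepsilon=(A,B,C,P)^\pm+\delta_\varepsilon\big\{4\pi F(\sigma,\sigma,\sigma,2\Pi)+O(\varepsilon)\big\},
\]
where $F$, $\sigma$ and $\Pi$ in the braces are evaluated at the nearest point of the shell. The first term lies in the convex cone (8). Since $|\Pi|<\kappa\sigma$, the vector $(\sigma,\sigma,\sigma,2\Pi)$ lies in the interior of this cone, uniformly along the diagonal. For small $\varepsilon$ the sum therefore obeys (7).

The pairs $Y_\varepsilon$ are uniformly Lipschitz and converge uniformly. After the coordinates are normalized, they satisfy (9) and (10) with one constant $M$. This proves the converse of Theorem 3 for smooth shells.

\medskip\noindent{\bf Theorem 4.} {\it Let a smooth timelike shell with $|\Pi|<\kappa\sigma$ join two smooth space-times that obey (7). On any such square the junction is a limit, in the sense of Theorem 2, of smooth space-times that obey (7) and coincide with the given ones outside an arbitrarily thin layer.}

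\medskip
No strict inequality is needed in the bulk, so either side may be vacuum. Every smooth timelike shell of positive density is covered, on compact pieces, for $\kappa$ large enough.

\section{Conclusion}

In spherical symmetry, the continuity of the metric on which the distributional method rests follows from the dominant energy condition. Under the geometric bounds (9) and (10), thick layers of any composition converge along subsequences to distributional solutions, and every shell in the limit obeys the junction equations with the signs (29). For a smooth timelike shell between two space-times obeying (7), the condition $|\Pi|\le\kappa\sigma$ is necessary for it to be such a limit, and $|\Pi|<\kappa\sigma$ is sufficient.

The results do not cover the centre $r=0$. The converse does not treat the borderline case $|\Pi|=\kappa\sigma$ or non-smooth shells. The equation of state of a limiting shell, and hence the uniqueness of the limit, must still come from the matter model.

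\section*{Appendix: Optimality of the estimates}

In these examples $\Lambda=0$, $D$ is the unit square, and the source is defined by (3)--(5).

{\it The weak and strong energy conditions are not enough.} Let $\theta_n$ be smooth non-decreasing functions that vanish near $0$ and tend to the unit step at $1/2$. Take
\[
F=1,\qquad\chi=-\theta_n(u)\theta_n(v).
\]
Then $A=B=0$, $C=E$ and $P=\theta_n'(u)\theta_n'(v)\ge0$. The density is $1/8\pi$, the radial pressure is $-1/8\pi$, and $p\ge0$. Hence the null, weak and strong energy conditions hold, and so do (9) and (10).

The limit of $\chi$ is nevertheless discontinuous, and $\chi_{uv}$ tends to a point mass. A change of null coordinates cannot remove it, because the alternating sum of $\chi$ over the corners of a rectangle is invariant. Multiplying $\chi$ by $n$ violates (18) as well.

{\it The volume bound is needed.} Take $F=1$ and $e^\chi=4(1-uv)^{-2}$, which is the Nariai metric. Then $A=B=0$ and $P=-C$, so the dominant energy condition and (9) hold. The volume is infinite, and $\chi$ is unbounded at the corner $(1,1)$.

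{\it The exponents are optimal.} Let $h(u)\ge0$ and $Q(u)$ be smooth, with $Q(0)=Q'(0)=0$, $Q''\ge4h^2$ and $Q'(1)\le1/4$. Take
\[
\chi=-v\int_0^uh,\qquad F=1-Q(u)-\frac{v^2}{8}.
\]
Then $5/8\le F\le1$, and
\[
A=Q''+vhQ'\ge4h^2,\qquad B=\frac14+\frac v4\int_0^uh\ge\frac14,\qquad C=E,\qquad P=Fh .
\]
Thus $|P|\le\sqrt{AB}$. The dominant energy condition holds, and so do (9) and (10) with $M=2$. Three kinds of limit occur in this family.

First, take $Q''=4h^2$ and let $h$ converge in $L^2$. Then $\chi_u=-vh$ in the limit, for any non-negative $h$ with $\|h\|_{L^2}\le1/4$. Choose $h$ proportional to $|s|^{-1/2}/|\ln|s||$, where $s=u-1/2$. The limit has $\chi_u\notin L^q$ for every $q>2$, and $\chi\notin C^\gamma$ for every $\gamma>1/2$. So neither exponent in Theorem 1 can be raised.

Second, take $Q''=4h^2$ and let $h^2$ concentrate at $u=1/2$ with $\|h\|_{L^2}=1/4$. Then $\chi\to0$ weakly but not strongly in $H^1$, and the limit contains a null shell.

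Third, take $h=0$ and let $Q'$ approach any non-decreasing function with values in $[0,1/4]$. This gives limits with a dense set of null shells, and limits with a non-zero Cantor part. Both possibilities allowed in Theorem 3 therefore occur.

\section*{References}

\noindent[1] S. Khakshournia and R. Mansouri, Junction equations for two spherically symmetric spacetimes and the distributional method, preprint IPM/P-99/080 (1999).

\noindent[2] R. Mansouri and M. Khorrami, J. Math. Phys. 37, 5672 (1996).

\noindent[3] W. Israel, Nuovo Cimento B 44, 1 (1966).

\noindent[4] V. A. Berezin, V. A. Kuzmin and I. I. Tkachev, Phys. Rev. D 36, 2919 (1987).

\noindent[5] C. Barrab\`es and W. Israel, Phys. Rev. D 43, 1129 (1991).

\noindent[6] M. Mars and J. M. M. Senovilla, Class. Quantum Grav. 10, 1865 (1993); J. M. M. Senovilla, JHEP 11 (2018) 134.

\noindent[7] D. Langlois, K. Maeda and D. Wands, Phys. Rev. Lett. 88, 181301 (2002).

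\noindent[8] R. Geroch and J. Traschen, Phys. Rev. D 36, 1017 (1987).

\noindent[9] P. G. LeFloch and C. Mardare, Port. Math. 64, 535 (2007).

\noindent[10] S. Khakshournia and R. Mansouri, arXiv:gr-qc/0308025; Sh. Khosravi, S. Khakshournia and R. Mansouri, arXiv:gr-qc/0602063.

\noindent[11] H. Andr\'easson, Commun. Math. Phys. 274, 409 (2007).

\noindent[12] J. Luk and I. Rodnianski, arXiv:2009.08968.

\noindent[13] M. Smith, arXiv:2611.22970.

\noindent[14] A. D. Rendall, Class. Quantum Grav. 12, 1517 (1995).

\noindent[15] B. Le Floch and P. G. LeFloch, arXiv:2605.31585 and arXiv:2608.31171.

\noindent[16] M. Dafermos and A. D. Rendall, Commun. Pure Appl. Math. 69, 815 (2016).

\noindent[17] J. Kommemi, Commun. Math. Phys. 323, 35 (2013).

\noindent[18] C. Kehle and R. Unger, arXiv:2402.10190.

\noindent[19] L. Ambrosio, N. Fusco and D. Pallara, Functions of Bounded Variation and Free Discontinuity Problems, Oxford University Press (2000).

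\noindent[20] G. Alberti, Proc. Roy. Soc. Edinburgh A 123, 239 (1993).

\noindent[21] D. S. Goldwirth and J. Katz, Class. Quantum Grav. 12, 769 (1995).

\noindent[22] H. Maeda, arXiv:2306.07326.

\noindent[23] G. Perelman, in Comparison Geometry, MSRI Publ. 30, 157 (1997); P. Miao, Adv. Theor. Math. Phys. 6, 1163 (2002).

\end{document}
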